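\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{tikz}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\smis}{\textsc{MIS}\xspace}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Max Independent Set Reduces to Itself\\ when Excluding a Planar Induced Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnet and Chang proved that \mis (\smis) is NP-hard on graphs without the $5\times5$ grid as an induced minor.
Their proof, and a later one by Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski, simulate \textsc{Max Cut} with edge gadgets.
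We give a simpler proof by reducing from \smis itself.
From the adjacency matrix of any $n$-vertex graph $F$, we read off a graph $G_F$ on fewer than $3n^2$ vertices that excludes the grid and satisfies $\alpha(G_F)=\alpha(F)+n(n-1)$.
Each of the two inequalities takes a few lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

Forbidding a planar graph as a minor bounds the treewidth~\cite{RS86}, which makes \mis (\smis) easy.
Forbidding it only as an \emph{induced} minor allows dense graphs, and Dallard, Milani\v{c}, and \v{S}torgel asked whether the algorithmic conclusion survives.

\begin{question}[Dallard--Milani\v{c}--\v{S}torgel~\cite{DMS24}]\label{q:dms}
Given a fixed planar graph $H$, is there always a polynomial-time algorithm for \smis on $H$-induced-minor-free graphs?
\end{question}

Gartland and Lokshtanov conjectured a positive answer for a wider family of problems~\cite{Gartland23}.
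Polynomial algorithms are known when $H$ is, for instance, $K_{2,t}$~\cite{DMS24} or the 6-vertex path~\cite{GKPP22}, and quasipolynomial ones when $H$ is a path or a cycle~\cite{GLPPR21}.
Nevertheless, the answer is negative unless $\mathrm P=\mathrm{NP}$.

\begin{restatable}[Bonnet--Chang~\cite{BC26}]{theorem}{mainTheorem}\label{thm:main}
On the class of graphs that do not have the $5\times5$ grid as an induced minor, \smis is NP-hard.
\end{restatable}

We know of two proofs of Theorem~\ref{thm:main}.
Both reduce from \textsc{Max Cut}, and both arrange the instance in rows and biclique columns, the two sides of a column standing for the two sides of the cut.
Bonnet and Chang~\cite[Section~3]{BC26} give each edge a gadget made of two truncated rows with swapped ends.
They build a large independent set by alternating between these two rows, and bound it from above by two different clique partitions, one for all edges and one for uncut edges.
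Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite[Section~4]{CMPR26} modify this reduction so that it also covers a triangle-free family.
They use a pair of guard vertices in every other column, and first show that some maximum independent set is in a canonical form with respect to the guards.

\subparagraph*{Our contributions.}
We prove Theorem~\ref{thm:main} without \textsc{Max Cut}, edge gadgets, guards, or canonical forms.
The only outside result we use is that \smis is NP-hard on general graphs~\cite{Karp72}.

The point is that a biclique can enforce independence directly.
Let $F$ be a graph on $[n]$.
A set $S\subseteq[n]$ is independent if and only if, for every $j\in[n]$,
\[
 S\subseteq[n]\setminus\{j\}\qquad\text{or}\qquad S\subseteq[n]\setminus N_F(j).
\]
Take a copy of each of these two sets and make the copies complete to each other.
An independent set can use only one side of this biclique, so the biclique tests the condition at~$j$.
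We line up the $n$ bicliques as columns, and thread all copies of a vertex $i$ along one row; see Figure~\ref{fig:construction}.
A row holds $n$ vertices of an independent set if it takes part in all $n$ tests, and can hold $n-1$ in any case.
Hence the independence number is $\alpha(F)+n(n-1)$.

The layout in rows and biclique columns is due to Bonnet and Chang, and so is the three-cycle argument that excludes the grid~\cite[Lemma~3.1]{BC26}.
We include that argument in full, with a shortcut from~\cite[Lemma~3.1(a)]{CMPR26}.
Carrying a choice along a path by parity is classical: it underlies Poljak's double subdivision~\cite{Poljak74}, the parallel paths of Lokshtanov, Marx, and Saurabh~\cite{LMS18}, and both earlier proofs.
What is new is the encoding of $F$, with one row per vertex and the above test in each column, and the short proof of Lemma~\ref{lem:identity} that it allows.

Our instances have quadratic size however dense $F$ is, which gives the following for free.

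\begin{restatable}{corollary}{timeBound}\label{cor:time}
Let $0<\varepsilon<1/2$.
If \smis can be solved in time $2^{\Oh(N^{1/2-\varepsilon})}$ on $N$-vertex graphs without the $5\times5$ grid as an induced minor, then it can be solved in time $2^{\Oh(n^{1-2\varepsilon})}$ on all $n$-vertex graphs.
\end{restatable}

Bonnet and Chang reach the same exponent $1/2$ from a hypothesis on \textsc{3-SAT}, by way of \textsc{Max Cut} on subcubic graphs.
We do not revisit their results on problems other than \smis.

\subparagraph*{Future work.}
A gap remains between that exponent and the $2^{\widetilde{\Oh}(N^{2/3})}$-time algorithm of Korhonen and Lokshtanov~\cite{KL24}.
Also, our instances contain large bicliques, so they do not address the weakly sparse case raised in~\cite{BC26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:mis} contains the whole proof.

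\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have no loops or parallel edges, and $[n]=\{1,\ldots,n\}$.
We use $\alpha(G)$ for the independence number of $G$, $N_G(v)$ for the set of neighbors of a vertex $v$, and $N_G[X]$ for the closed neighborhood of a set $X$.
The \emph{$5\times5$ grid} has vertex set $[5]\times[5]$, two vertices being adjacent when they are at Euclidean distance~$1$.

A graph $H$ is an \emph{induced minor} of $G$ if it has a \emph{model} in $G$.
This is a family $(X_v)_{v\in V(H)}$ of disjoint nonempty connected sets such that, for $u\ne v$, some edge of $G$ joins $X_u$ to $X_v$ exactly when $uv\in E(H)$.
For $Y\subseteq V(H)$, we write $X_Y=\bigcup_{v\in Y}X_v$.
If $H[Y]$ is connected, then so is $G[X_Y]$.
If $H[Y]$ has a cycle, then so does $G[X_Y]$, since minors of forests are forests.
Finally, if $Z\subseteq V(H)$ avoids $N_H[Y]$, then $X_Z$ avoids $N_G[X_Y]$.

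\section{Hardness of \textsc{Max Independent Set}}\label{sec:mis}

We define $G_F$, check that it excludes the grid, and then compute its independence number.

\mainTheorem*

\paragraph{The reduction.}
Let $F$ be a graph with vertex set $[n]$, where $n\ge1$.
The vertices of $G_F$ are
\begin{itemize}
\item $a_{i,j}$ for all $i,j\in[n]$ with $i\ne j$,
\item $b_{i,j}$ for all $i,j\in[n]$ with $ij\notin E(F)$, including $i=j$, and
\item a \emph{connector} $c_{i,j}$ for all $i\in[n]$ and $j\in[n-1]$.
\end{itemize}
The \emph{cell} $Q_{i,j}$ consists of those of $a_{i,j}$ and $b_{i,j}$ that exist.
There are two kinds of edges:
\begin{itemize}
\item every $a_{i,j}$ is adjacent to every $b_{i',j}$, also when $i=i'$, and
\item every $c_{i,j}$ is adjacent to all of $Q_{i,j}\cup Q_{i,j+1}$.
\end{itemize}
Thus the \emph{column} $C_j=\bigcup_{i\in[n]}Q_{i,j}$ induces a biclique between its $a$-side and its $b$-side.
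The \emph{row} $R_i$ is the union of the chain of $2n-1$ cliques
\[
 Q_{i,1},\ \{c_{i,1}\},\ Q_{i,2},\ \ldots,\ \{c_{i,n-1}\},\ Q_{i,n},
\]
in which consecutive cliques are complete to each other, and other pairs of cliques have no edge between them.
The rows partition $V(G_F)$, and every edge between two rows lies within a column.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  vertex/.style={circle,draw,inner sep=0pt,minimum size=5pt},
  connector/.style={rectangle,draw,fill=black!25,inner sep=0pt,minimum size=4.5pt},
  chosen/.style={circle,draw=blue,line width=.8pt,inner sep=0pt,minimum size=11pt}
]
  \foreach \p in {1,2,3} {
    \foreach \q in {1,2,3} {
      \coordinate (a\p\q) at (3.6*\q-0.35,-1.4*\p+0.25);
      \coordinate (b\p\q) at (3.6*\q+0.35,-1.4*\p-0.25);
      \coordinate (c\p\q) at (3.6*\q+1.8,-1.4*\p);
    }
    \draw[dashed,black!45,rounded corners]
      (3.6*\p-0.75,-0.75) rectangle (3.6*\p+0.75,-4.85);
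    \node at (3.6*\p,-0.4) {$C_{\p}$};
    \node at (2.2,-1.4*\p) {$R_{\p}$};
  }
  \foreach \x/\y in {a21/b11,a21/b31,a31/b11,a31/b31,a12/b22,a32/b22,
                     a13/b13,a13/b33,a23/b13,a23/b33}
    \draw[line width=.8pt] (\x)--(\y);
  \foreach \x/\y in {c11/b11,c11/a12,c12/a12,c12/a13,c12/b13,
                     c21/a21,c21/b22,c22/b22,c22/a23,
                     c31/a31,c31/b31,c31/a32,c32/a32,c32/b33}
    \draw[line width=.35pt] (\x)--(\y);
  \foreach \x in {a21,a31,a12,a32,a13,a23} \node[vertex,fill=white] at (\x) {};
  \foreach \x in {b11,b31,b22,b13,b33} \node[vertex,fill=black] at (\x) {};
  \foreach \x in {c11,c12,c21,c22,c31,c32} \node[connector] at (\x) {};
  \foreach \x in {b11,b31,a12,a32,b13,b33,c21,c22} \node[chosen] at (\x) {};
\end{tikzpicture}
\caption{The graph $G_F$ when $F$ is the path with edges $12$ and $23$.
The vertices $a_{i,j}$ are white, the vertices $b_{i,j}$ are black, and the connectors are squares.
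The $2+3\cdot2$ circled vertices form the independent set obtained from $S=\{1,3\}$.}
\label{fig:construction}
\end{figure}

\begin{lemma}\label{lem:exclusion}
The $5\times5$ grid is not an induced minor of $G_F$.
\end{lemma}
\begin{proof}
Suppose that $X\subseteq V(G_F)$ contains no two adjacent vertices of the same column.
Then $G_F[X]$ has no edge between two rows and at most one vertex in each cell, so it is a disjoint union of paths.
Hence, whenever $G_F[X]$ has a cycle, $X$ meets both sides of some column, and $N_{G_F}[X]$ contains that column.

Now assume that the grid $H$ has a model $(X_v)_{v\in V(H)}$ in $G_F$.
Let $Y_1,Y_2,Y_3$ be the $2\times2$ squares at three corners of $H$.
Each induces a cycle, so each $X_{Y_t}$ meets both sides of some column $C_{j_t}$.
Number the squares so that $j_1\le j_2\le j_3$, and let $Z=V(H)\setminus N_H[Y_2]$.
Up to a symmetry of $H$, we have $Y_2=[2]\times[2]$, and $Z$ consists of $(3,3)$ and all vertices with a coordinate at least~$4$.
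So $Z$ is connected and contains $Y_1\cup Y_3$.
Therefore $X_Z$ is connected, meets $C_{j_1}$ and $C_{j_3}$, and avoids $N_{G_F}[X_{Y_2}]\supseteq C_{j_2}$.
This is impossible: a path can change columns only through a connector, which links two consecutive columns, so every path from $C_{j_1}$ to $C_{j_3}$ meets $C_{j_2}$.
\end{proof}

\begin{lemma}\label{lem:identity}
$\alpha(G_F)=\alpha(F)+n(n-1)$.
\end{lemma}
\begin{proof}
Given an independent set $S$ of $F$, let
\[
 I=\{a_{i,j}:i\in S,\ j\in[n]\setminus S\}\ \cup\ \{b_{i,j}:i,j\in S\}\ \cup\ \{c_{i,j}:i\in[n]\setminus S,\ j\in[n-1]\}.
\]
All these vertices exist, the $b_{i,j}$ because $S$ is independent.
The set $I$ uses at most one side of each column, and never both a cell and a connector of the same row, so it is independent.
It has $n$ vertices in $R_i$ if $i\in S$, and $n-1$ otherwise.
Thus $|I|=|S|+n(n-1)$.

Conversely, let $I$ be an independent set of $G_F$.
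In the chain of $2n-1$ cliques forming $R_i$, it has at most one vertex per clique and does not meet two consecutive cliques.
So $|I\cap R_i|\le n$, with equality only if $I$ meets all $n$ cells of $R_i$.
Let $S$ be the set of indices $i$ for which equality holds; then $|I|\le|S|+n(n-1)$.
If $i,j\in S$ were adjacent in $F$, then $I$ would meet both $Q_{i,j}=\{a_{i,j}\}$ and $Q_{j,j}=\{b_{j,j}\}$, and so contain an edge.
Hence $S$ is independent, and $|S|\le\alpha(F)$.
\end{proof}

The graph $G_F$ is built in polynomial time, and computing $\alpha(F)$ is NP-hard~\cite{Karp72}.
Lemmas~\ref{lem:exclusion} and~\ref{lem:identity} therefore prove Theorem~\ref{thm:main}.

\paragraph{The running-time bound.}
Only the size of $G_F$ is needed here.

\timeBound*
\begin{proof}
The graph $G_F$ has $N<3n^2$ vertices, so $N^{1/2-\varepsilon}=\Oh(n^{1-2\varepsilon})$.
Run the algorithm on $G_F$, as Lemma~\ref{lem:exclusion} permits, and recover a maximum independent set of $F$ as in the proof of Lemma~\ref{lem:identity}.
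\end{proof}

\paragraph{Other excluded graphs.}
The host graphs of Bonnet and Chang are called \emph{loom grids} in~\cite{CMPR26}.
Their vertices are triples $(i,j,s)$ with $s\in\{0,1\}$, and $(i,j,s)$ is adjacent to $(i',j',s')$ when $j=j'$ and $s\ne s'$, or when $i=i'$ and $|j-j'|=1$.
The map
\[
 a_{i,j}\mapsto(i,2j-1,0),\qquad b_{i,j}\mapsto(i,2j-1,1),\qquad c_{i,j}\mapsto(i,2j,0)
\]
embeds $G_F$ as an induced subgraph of a loom grid.
Our reduction can thus replace the earlier ones wherever the hardness of \smis on these induced subgraphs is used.
This includes the four excluded 16-vertex trees of~\cite{CMPR26}, and the hardness of \smis for bounded induced packing treewidth in~\cite[Theorem~1.1]{NR26}.

\paragraph*{AI disclosure.}
The reduction was found, and this note was written, by an AI model.

\end{document}
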